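\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_{\varepsilon}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{A SHORT PROOF OF THE MEAN VALUE PROPERTY FOR PLANAR $p$-HARMONIC FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \textsc{Abstract:}\footnote{AMS classification 35J92, 35J62.}
\textsf{We give a short proof that solutions of the $p$-Laplace equation in the plane obey the asymptotic mean value formula at every point, for all $1<p<\infty$. Near a critical point we compare the solution with a rotated copy of itself. The one inequality needed between the exponents follows from convexity.}}

\section{Introduction}

A continuous function is harmonic exactly when, at every point, its average over the ball of radius $\varepsilon$ differs from its value at the centre by $o(\varepsilon^2)$. Manfredi, Parviainen and Rossi [MPR] found the counterpart for the $p$-Laplace equation
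$$\dive(|\nabla u|^{p-2}\nabla u)=0,\qquad 1<p<\infty .$$
In the plane their formula is
\begin{equation}\label{mean}
u(z)=\M u(z)+o(\varepsilon^2)\qquad\text{as}\quad\varepsilon\to0,
\end{equation}
where
$$\M u(z)=\frac{p-2}{p+2}\cdot\frac12\Bigl(\max_{\overline B(z,\varepsilon)}u+\min_{\overline B(z,\varepsilon)}u\Bigr)
+\frac{4}{p+2}\cdot\frac{1}{\pi\varepsilon^2}\iint_{B(z,\varepsilon)}u\dif x\dif y .$$
They showed that it characterizes the solutions when it is read in the \emph{viscosity sense}, that is, through test functions.

Where $\nabla u\neq0$, Taylor's formula gives (\ref{mean}) for the solution itself. At a critical point, however, the oscillation of $u$ can be much larger than $\varepsilon^2$, and a cancellation has to be found. Lindqvist and Manfredi [LM] found it for $1<p<9.52\ldots$, and Arroyo and Llorente [AL] extended their method to all $p$. In three or more dimensions the pointwise formula can fail [ACP]. We give a simpler proof of the planar result.

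\begin{thm}
Let $\Omega\subset\R^2$ be a domain, $1<p<\infty$, and $u\in C(\Omega)\cap W^{1,p}_{loc}(\Omega)$. If $u$ is a weak solution of the $p$-Laplace equation, then {\rm(\ref{mean})} holds for $u$ itself at every point of $\Omega$.

Conversely, if {\rm(\ref{mean})} holds at every point, then $u$ is a weak solution. When $p<2$, this last hypothesis is read in the viscosity sense, unless $u\in C^2(\Omega)$.
\end{thm}

The first assertion is the one proved in [LM] and [AL]. Both papers take the converse from [MPR] and state it without the proviso for $p<2$. In that range $\M$ has a negative weight, so the passage from the pointwise to the viscosity form of (\ref{mean}), which is needed in order to apply [MPR], is not automatic. Neither paper contains an argument for this passage, and we supply one only for $u\in C^2$. Since planar solutions are of class $C^2$ when $p<2$ [IM], the theorem still characterizes the solutions without test functions for every $p$.

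The earlier proofs start from the hodograph series of Iwaniec and Manfredi [IM], invert its first term to produce a homogeneous solution, and estimate the distance from $u$ to that solution. In [AL] this takes quantitative injectivity estimates, a perturbation argument, the computation of a Jacobian, and an inequality between radicals that is checked by cases. We avoid these steps by comparing $u$ with \emph{itself}. If the origin is a critical point of order $n$ and $u(0)=0$, we show that
$$u(z)+u\bigl(e^{i\pi/(n+1)}z\bigr)=O\bigl(|z|^2|\nabla u(z)|\bigr).$$
As the rotation preserves the discs about the origin, (\ref{mean}) follows at once.

The linearization by Legendre's transform is classical. The series (\ref{series}) is, in other notation, that of [IM] and of Aronsson [A]; we derive it instead of quoting it. The idea that the symmetry of its first term causes the cancellation comes from [LM], and our error term $O(\rho^{\mu})$ has the size found in [AL]. What we add is the comparison with the rotated function and the use of convexity in (\ref{convex}).

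\section{Preliminaries}

We identify $\R^2$ with $\mathbb C$, so that $\nabla u=u_x+iu_y$, and write $\langle\cdot,\cdot\rangle$ for the real inner product. Two standard facts about a solution $u$ are used.

\begin{itemize}
\item[(a)] It is of class $C^{1,\alpha}_{loc}$ [L], and hence smooth where $\nabla u\neq0$. There the equation takes the form
\begin{equation}\label{L}
Lu:=(p-1)u_{11}+u_{22}=0,
\end{equation}
where $u_{11}$ and $u_{22}$ are the diagonal entries of $D^2u$ in the orthonormal basis $e=\nabla u/|\nabla u|$, $ie$.

\item[(b)] The complex gradient $f=u_x-iu_y$ is quasiregular [BI], [M]. Hence, if $f(0)=0$ and $u$ is not constant, Stoilow's factorization [AIM] gives $f=\chi^n$ near $0$, where $n\geq1$ is an integer and $\chi$ is quasiconformal. In particular, $\chi^{-1}$ is a sense-preserving homeomorphism of class $W^{1,2}_{loc}$ between neighbourhoods of $0$, and it fixes $0$.
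\end{itemize}

Throughout this section $u$ is a nonconstant solution with $u(0)=0$ and $\nabla u(0)=0$. After multiplying $u$ by a large constant, we may assume that the range of $\chi$ contains the closed unit disc. Put
$$Z(\rho,\theta)=\chi^{-1}\bigl(\rho^{1/n}e^{-i\theta/n}\bigr),\qquad 0<\rho\leq1,\quad\theta\in\R .$$
Then $\nabla u(Z)=\rho e^{i\theta}$, and every small $z\neq0$ is of the form $Z(\rho,\theta)$ with $\rho=|\nabla u(z)|$. As $\theta$ runs through the period $[0,2\pi n]$, the point $Z$ winds once clockwise around the origin.

Write $\xi=\rho e^{i\theta}$ and introduce the Legendre transform
$$\phi(\rho,\theta)=\langle Z,\xi\rangle-u(Z).$$
The chain rule for Sobolev functions gives $\mathrm d\phi=\langle Z,\mathrm d\xi\rangle$. Thus, with $\xi$ as a local coordinate, $\nabla\phi=Z$. It follows that $\phi\in C^1\cap W^{2,2}_{loc}$ and
\begin{equation}\label{legendre}
Z=e^{i\theta}\Bigl(\phi_\rho+\frac{i}{\rho}\,\phi_\theta\Bigr),\qquad u(Z)=\rho\,\phi_\rho-\phi .
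\end{equation}
Differentiating $\nabla u(Z)=\xi$, we get $D^2u(Z)\,D^2\phi=I$ almost everywhere. Inversion of a $2\times2$ matrix interchanges its diagonal entries, up to a common factor. So (\ref{L}) becomes $\phi_{11}+(p-1)\phi_{22}=0$ in the basis $e^{i\theta}$, $ie^{i\theta}$, that is,
\begin{equation}\label{linear}
\rho^2\phi_{\rho\rho}+(p-1)\bigl(\rho\,\phi_\rho+\phi_{\theta\theta}\bigr)=0 .
\end{equation}
As $\rho\to0$ we have $Z\to0$ uniformly in $\theta$, and hence $\phi\to0$ and $\phi_\rho\to0$. Therefore $\phi=o(\rho)$ uniformly in $\theta$.

\subsection{The exponents}

By (\ref{linear}), for $k\geq0$ the Fourier coefficient
$$c_k(\rho)=\frac1{2\pi n}\int_0^{2\pi n}\phi(\rho,\theta)\,e^{-ik\theta/n}\dif\theta$$
solves Euler's equation $\rho^2c''+(p-1)\bigl(\rho c'-(k/n)^2c\bigr)=0$, weakly and hence classically. The larger root of the indicial equation $\nu^2+(p-2)\nu=(p-1)(k/n)^2$ is
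$$\nu_k=\frac{2-p+\sqrt{(p-2)^2+4(p-1)(k/n)^2}}{2}.$$
The sequence $\nu_k$ is strictly increasing, and $\nu_n=1$. It is also \emph{convex}, because the square root is the length of a vector that depends affinely on $k$. In particular,
\begin{equation}\label{convex}
\nu_{n+2}\;\geq\;2\nu_{n+1}-1 .
\end{equation}

The other root is at most $0$, so the condition $c_k=o(\rho)$ excludes the second solution of Euler's equation.\footnote{For $p=2$ and $k=0$ the roots coincide. The second solution is then $\log\rho$, which is excluded as well.} Thus $c_k=a_k\rho^{\nu_k}$, and the same condition forces $a_k=0$ for $k\leq n$. The numbers $a_k=c_k(1)$ are bounded. Since $\phi$ is real,
\begin{equation}\label{series}
\phi(\rho,\theta)=2\sum_{k>n}\rho^{\nu_k}\operatorname{Re}\bigl(a_ke^{ik\theta/n}\bigr).
\end{equation}
Here $\nu_k=O(k)$, and by convexity the gaps $\nu_{k+1}-\nu_k$ are at least $\nu_{n+1}-1>0$. Consequently, for $\rho\leq\frac12$ we may apply $\rho\,\partial_\rho$ and $\partial_\theta$ term by term, and in all three series the tail beginning at the index $j$ is $O(\rho^{\nu_j})$.

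\subsection{The main term and its rotation}

Since $Z\neq0$, some $a_k$ is not zero. Let $k$ be the first such index, and abbreviate $\nu=\nu_k$ and $\mu=\nu_{k+1}$, so that $1<\nu<\mu$. The main term of (\ref{series}) is $\rho^\nu g(\theta)$, where $g(\theta)=a\cos(k\theta/n+b)$ with $a>0$. By (\ref{legendre}), uniformly in $\theta$,
\begin{equation}\label{main}
\begin{aligned}
Z&=\rho^{\nu-1}e^{i\theta}\bigl(\nu g(\theta)+ig'(\theta)\bigr)+O(\rho^{\mu-1}),\\
u(Z)&=(\nu-1)\rho^{\nu}g(\theta)+O(\rho^{\mu}).
\end{aligned}
\end{equation}
As $\theta$ runs through $[0,2\pi n]$, the factor $\nu g+ig'$ travels $k$ times clockwise along an ellipse centred at $0$. This has two consequences for small $\rho$. First, $Z$ has winding number $n-k$ about the origin. We know that this number is $-1$, and so $k=n+1$. Second, $|Z|$ is comparable to $\rho^{\nu-1}$. In other words,
\begin{equation}\label{size}
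C^{-1}|z|\;\leq\;|\nabla u(z)|^{\nu-1}\;\leq\;C|z|\qquad\text{for all small }z.
\end{equation}

Now let $\omega=e^{i\pi/(n+1)}$. Given a small $z=Z(\rho,\theta)$, consider the point
$$z^*=Z\Bigl(\rho,\;\theta-\frac{\pi n}{n+1}\Bigr).$$
This shift of $\theta$ reverses the signs of $g$ and $g'$, and it multiplies $e^{i\theta}$ by $-\omega$. Hence (\ref{main}) yields
$$z^*=\omega z+O(\rho^{\mu-1}),\qquad u(z^*)=-u(z)+O(\rho^{\mu}).$$
The segment from $z^*$ to $\omega z$ lies within distance $O(\rho^{\nu-1})$ of the origin, so $|\nabla u|=O(\rho)$ on it by (\ref{size}). Its length is $O(\rho^{\mu-1})$. Therefore
$$u(\omega z)=u(z^*)+O(\rho^\mu)=-u(z)+O(\rho^\mu).$$
Finally, (\ref{convex}) and (\ref{size}) give $\rho^\mu\leq\rho^{2(\nu-1)}\rho\leq C|z|^2\rho$. We have proved that
\begin{equation}\label{key}
\boxed{\;|u(z)+u(\omega z)|\;\leq\;C\,|z|^2\,|\nabla u(z)|\;}
\end{equation}
in a neighbourhood of the origin.

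\section{Verification of the Mean Value Formula}

\paragraph{Critical points.} For constants there is nothing to prove, so we may assume that we are in the situation of Section 2. By (\ref{key}) and the continuity of $\nabla u$, the functions $u(\omega z)$ and $-u(z)$ differ by $o(\varepsilon^2)$, uniformly on $\overline B(0,\varepsilon)$. The same is then true of their maxima and of their averages over this disc. But $u(\omega z)$ has the same maximum and the same average as $u$, while $\max(-u)=-\min u$. Thus
$$\max_{\overline B(0,\varepsilon)}u+\min_{\overline B(0,\varepsilon)}u=o(\varepsilon^2),\qquad
\frac1{\pi\varepsilon^2}\iint_{B(0,\varepsilon)}u\dif x\dif y=o(\varepsilon^2).$$
Since $u(0)=0$, this proves (\ref{mean}). The two remaining steps follow [MPR] and are included for completeness.

\paragraph{Regular points.} Let $v$ be any function of class $C^2$ near $z$ with $\nabla v(z)\neq0$, and put $e=\nabla v(z)/|\nabla v(z)|$. Taylor's formula gives
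$$\max_{\overline B(z,\varepsilon)}v=v(z)+\varepsilon|\nabla v(z)|+\tfrac12\varepsilon^2v_{11}(z)+o(\varepsilon^2).$$
For the lower bound, evaluate $v$ at $z+\varepsilon e$. For the upper bound, note that the linear term never exceeds $\varepsilon|\nabla v(z)|$ and that every maximum point is $z+\varepsilon e+o(\varepsilon)$. The minimum has the same expansion with $-\varepsilon|\nabla v(z)|$, and the average is $v(z)+\frac18\varepsilon^2\Delta v(z)+o(\varepsilon^2)$. Adding up,
\begin{equation}\label{taylor}
\M v(z)-v(z)=\frac{\varepsilon^2}{2(p+2)}\,Lv(z)+o(\varepsilon^2).
\end{equation}
By (a), a solution therefore satisfies (\ref{mean}) wherever $\nabla u\neq0$. This completes the proof of the first assertion of Theorem 1.

\paragraph{The converse.} According to [JLM], a continuous function $u$ is a weak solution provided that $Lv(z)\leq0$ whenever a $C^2$ function $v$ with $\nabla v(z)\neq0$ touches $u$ from below at $z$, and $Lv(z)\geq0$ whenever it touches from above. By symmetry it suffices to treat touching from below. The viscosity form of (\ref{mean}) then states that
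$$\M v(z)\leq v(z)+o(\varepsilon^2),$$
and (\ref{taylor}) gives $Lv(z)\leq0$. If $p\geq2$, the pointwise form of (\ref{mean}) implies the same inequality, because $\M v(z)\leq\M u(z)$ and $v(z)=u(z)$. If $u\in C^2$, we have $\nabla u(z)=\nabla v(z)\neq0$ and $D^2v(z)\leq D^2u(z)$, so the pointwise form and (\ref{taylor}) give $Lv(z)\leq Lu(z)=0$. Theorem 1 is proved.

\end{document}
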